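\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\sqsubseteq}

\begin{document}

\title[A short proof of simplicity]{A short proof of simplicity for automorphism groups of Hrushovski constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the two simplicity theorems of Evans, Ghadernezhad and Tent for automorphism groups of Hrushovski constructions. The number of conjugates required drops from 96 to 8 in the uncollapsed case and from 192 to 16 in the $\aleph_0$-categorical case. In the latter case the hypothesis of monodimensionality is removed.
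\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorems of Evans, Ghadernezhad and Tent \cite{EGT}. These concern the simplicity of the automorphism groups of two families of generic hypergraphs: the uncollapsed structures of \cite{Hr} and the $\aleph_0$-categorical structures of \cite{Hrpp}. We treat the two families together, using only predimension counts and back-and-forth constructions. The only results we quote are the standard facts about the construction listed in Section \ref{structures}.

\subsection{Background}
Lascar \cite{L92} used Baire category to prove that the strong automorphism group of a countable, saturated, almost strongly minimal structure is simple modulo its bounded elements. Macpherson and Tent \cite{MT} adapted his method to free amalgamation classes. Tent and Ziegler \cite{TZ} axiomatised it: given a stationary independence relation and an automorphism $g$ which moves almost maximally, every automorphism is a product of 16 conjugates of $g^{\pm1}$. Li \cite{Li} extended this to asymmetric relations, and \cite{BSWY} surveys later developments. For uncountable structures there are direct arguments which avoid topology \cite{L97,BCHM}.

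The proof in \cite{EGT}, which is the only earlier proof we know, has several layers. The argument of \cite{TZ} is rerun in Polish subgroups of a topological group which need not be separable. A theory of basic orbits, monodimensionality and bounded automorphisms is then developed. Monodimensionality is verified using Beatty sequences, bounded automorphisms are excluded case by case, and the conclusion is transferred from a pointwise stabiliser to the whole group. For the $\aleph_0$-categorical structures monodimensionality is verified only in special cases, and it remains a hypothesis of the theorem.

\subsection{Main results}
Fix $r\ge2$ and coprime integers $n\ge m\ge1$, with $n>m$ if $r=2$. For a finite $r$-uniform hypergraph $A$ with edge set $R[A]$, put $\delta(A)=n|A|-m|R[A]|$.

\medskip
\noindent(i) \emph{The uncollapsed case.} Let $\CC_0$ be the class of finite $A$ with $\delta(X)\ge0$ for all $X\subseteq A$. Let $M_0$ be its generic structure, and $\cl(\emptyset)$ the union of the finite subsets of $M_0$ on which $\delta$ vanishes.

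\begin{mainthm}\label{A}
Let $G=\Aut(M_0/\cl(\emptyset))$ and $1\ne g\in\Aut(M_0)$. Each element of $G$ is a product of $8$ conjugates of $g^{\pm1}$ by elements of $G$. In particular, $G$ is simple.
\end{mainthm}

\noindent(ii) \emph{The $\aleph_0$-categorical case.} Let $f:\mathbb R^{\ge0}\to\mathbb R^{\ge0}$ be continuous, strictly increasing and unbounded, with $f(0)=0$ and $f(1)=n$. Let $\CC_f$ be the class of finite $A$ with $\delta(X)\ge f(|X|)$ for all $X\subseteq A$. We assume that $\CC_f$ is closed under free amalgamation over $\le_d$-subsets (see Section \ref{structures}), and that some member of $\CC_f$ has an edge. Let $M_f$ be the generic structure.

\begin{mainthm}\label{B}
Let $1\ne g\in\Aut(M_f)$. Each element of $\Aut(M_f)$ is a product of $16$ conjugates of $g^{\pm1}$. In particular, $\Aut(M_f)$ is simple.
\end{mainthm}

Inserting factors $gg^{-1}$ recovers the numbers 96 and 192 of \cite[Theorems 1 and 2]{EGT}. The existence of an edge is used tacitly in \cite[Lemma 5.8]{EGT}, and it cannot be omitted: if $f(x)=nx$, then $M_f$ is a pure set.

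The main new step is a direct proof that every $g\ne1$ moves almost maximally with respect to dimension. Given a minimal extension $Y$, we attach a tree to it so that, over the leaves, the result $T$ has the least possible predimension. This leaves no room for an edge between $T$ and $gT$, so any dependence between $Y$ and $gY$ must pass through the leaves. Reaching a leaf costs at least one unit of predimension. Consequently, if $g$ moves generic points by $\mu$ dimensions, then it moves a copy of $Y$ either independently or by at least $\mu+1$ dimensions. Induction on $\mu$ finishes the argument. Basic orbits, monodimensionality and bounded automorphisms play no part, and we never pass to a stabiliser.

Section \ref{sir} contains the group theory. It rests on the four-factor configuration of Tent and Ziegler, but replaces Baire category by an explicit alternation, as in the Banach--Mazur game. Theorem \ref{A} is proved in Section \ref{hrush} and Theorem \ref{B} in Section \ref{cat}. Other borrowed ideas are credited where they occur.

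\subsection{Notation}
Juxtaposition of sets denotes union, and $Ax$ means $A\cup\{x\}$. Automorphisms act on the left and $g^h=h^{-1}gh$. If $\cl$ is an $\Aut(M)$-invariant closure operation on a countable structure $M$, then $\X$ is the family of closures of finite sets, and a set is \emph{small} if it lies in a member of $\X$. We write $G_B$ for the pointwise stabiliser of $\cl(B)$ in $\Aut(M)$, and $G=G_\emptyset$.

\section{Stationary independence relations}\label{sir}

Let $M$ and $\cl$ be as above. The following notions come from \cite{TZ,EGT}; we list only the axioms that we need.

\begin{definition}
Let $A\perp_BC$ be an $\Aut(M)$-invariant relation on small sets which is symmetric in $A,C$ and depends only on $\cl(AB)$, $\cl(B)$ and $\cl(BC)$. It is a \emph{stationary independence relation} if the following hold.
\begin{enumerate}
\item (Monotonicity) $A\perp_BCD$ implies $A\perp_BC$.
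\item (Transitivity) $A\perp_BC$ and $A\perp_{BC}D$ imply $A\perp_BCD$.
\item (Existence) For all $A,B,C$, some $h\in G_B$ satisfies $hA\perp_BC$.
\item (Stationarity) If $t\in G_B$, $A\perp_BC$ and $tA\perp_BC$, then some element of $G_{BC}$ agrees with $t$ on $A$.
\end{enumerate}
Whether or not these hold, $g\in\Aut(M)$ \emph{moves almost maximally} for $\perp$ if for all small $A,B$ there is $h\in G_B$ with $hA\perp_BghA$, or equivalently $A\perp_Bg^hA$. This property passes to conjugates of $g$.
\end{definition}

\begin{remark}\label{limit}
Suppose that $h_j\in G$, that $U_0\subseteq U_1\subseteq\cdots$, and that $h_{j+1}$ agrees with $h_j$ on $U_j$. If every $a\in M$ satisfies $a,h_j^{-1}a\in U_j$ for some $j$, then the maps $h_j|U_j$ have a union $h\in G$. Moreover, $g^hx=g^{h_j}x$ whenever $x$ and $g^{h_j}x$ both lie in $U_j$.
\end{remark}

In the rest of this section $\perp$ is a stationary independence relation and $g$ moves almost maximally for it. A \emph{chain} consists of $h_1,\dots,h_4\in G$ and a set $X_0\in\X$, its \emph{domain}. We put
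\[u_1=g^{h_1},\quad u_2=(g^{-1})^{h_2},\quad u_3=g^{h_3},\quad u_4=(g^{-1})^{h_4}\]
and $X_i=u_iX_{i-1}$. The \emph{product} of the chain is $u_4u_3u_2u_1$. The chain is \emph{tight} if
\[X_0\perp_{X_1}X_2\quad\text{and}\quad X_4\perp_{X_3}X_2.\]
To \emph{adjust} $u_i$ is to replace $h_i$ by $h_ih$ for some $h\in G_{X_{i-1}X_i}$. This replaces $u_i$ by $u_i^h$ and does not change its restriction to $X_{i-1}$. A \emph{refinement} of a chain is obtained by adjusting the $u_i$ and enlarging the domain. The next two lemmas adapt \cite[Section 3]{TZ}.

\begin{lemma}\label{tight}
Every chain has a tight refinement.
\end{lemma}

\begin{proof}
Choose $Y_2\in\X$ so large that $Y_1=u_2^{-1}Y_2$ contains $X_0X_1$ and $Y_3=u_3Y_2$ contains $X_3X_4$. For $h\in G_{Y_1}$ we have $(u_1^h)^{-1}Y_1=h^{-1}u_1^{-1}Y_1$. So by Existence we can adjust $u_1$ to obtain $u_1^{-1}Y_1\perp_{Y_1}Y_2$. Likewise adjust $u_4$ to obtain $u_4Y_3\perp_{Y_3}Y_2$. Take $u_1^{-1}Y_1$ as the new domain.
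\end{proof}

\begin{lemma}\label{follow}
Suppose that $k\in\Aut(M)$ agrees on $X_0$ with the product of a tight chain, and that $X_0\subseteq A\in\X$. Then there is a refinement with domain $A$ whose product agrees with $k$ on $A$.
\end{lemma}

\begin{proof}
We use the following observation four times.
\begin{itemize}
\item[$(*)$] If $u$ is a conjugate of $g$ and $C\perp_YX$, then for every small $E$ there is $h\in G_{XY}$ with $C\perp_Yu^hE$.
\end{itemize}
To prove it, choose $h$ with $CE\perp_{XY}u^h(CE)$ and apply Monotonicity and Transitivity.

By tightness and $(*)$, applied to $u_1$ and $u_4^{-1}$, we can adjust $u_1$ and $u_4$ so that $A_1=u_1A$ and $A_3=u_4^{-1}kA$ satisfy
\[A_1\perp_{X_1}X_2,\qquad A_3\perp_{X_3}X_2.\]
Now apply $(*)$ to $u_2^{-1}$ and $u_3$, adjusting them so that $A_1\perp_{X_1}u_2^{-1}A_3$ and $A_3\perp_{X_3}u_3A_3$. By invariance,
\[u_2A_1\perp_{X_2}A_3,\qquad u_3^{-1}A_3\perp_{X_2}A_3.\]
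The automorphism $t=u_3^{-1}u_4^{-1}ku_1^{-1}u_2^{-1}$ fixes $X_2$ pointwise and maps $u_2A_1$ onto $u_3^{-1}A_3$. By Stationarity, some $h\in G_{X_2A_3}$ agrees with $t$ on $u_2A_1$. As $h$ fixes $A_3$ pointwise, $u_3^h$ agrees with $u_3t$ on $u_2A_1$. Hence $u_4u_3^hu_2u_1$ agrees with $k$ on $A$. Since $X_3\subseteq A_3$, passing to $u_3^h$ is an adjustment.
\end{proof}

\begin{theorem}\label{eight}
If $g\in\Aut(M)$ moves almost maximally for a stationary independence relation, then each $k\in G$ is a product of $8$ conjugates of $g^{\pm1}$ by elements of $G$.
\end{theorem}

\begin{proof}
We repeatedly refine two chains, with products $w$ and $w'$. After each step they will have a common domain on which $w=kw'$, and one of them will be tight. At the start all $h_i$ are $1$ and the domain is $\cl(\emptyset)$, so both chains are tight.

Suppose that the first chain is tight, and let $a\in M$. Enlarge the domain of the second so that its sets $X_i$ contain $a$ and all its points $h_j^{-1}a$. Make it tight by Lemma \ref{tight}. By Lemma \ref{follow}, refine the first chain so that $w=kw'$ on the new domain. Then do the same with the chains interchanged and $k^{-1}$ in place of $k$.

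Carry this out for each $a\in M$ in turn. By Remark \ref{limit}, the eight conjugating elements have limits in $G$, and in the limit $k=w(w')^{-1}$.
\end{proof}

\section{The Hrushovski constructions}\label{hrush}

\subsection{The structures}\label{structures}
Let $A,Y$ be subsets of a hypergraph, with $Y$ finite. Define $\delta(Y/A)$ to be $n|Y\setminus A|$ minus $m$ times the number of edges of $AY$ not contained in $A$ (the value $-\infty$ is allowed). For $A\subseteq B$, write $A\le B$ if $\delta(Y/A)\ge0$ for every non-empty finite $Y\subseteq B\setminus A$, and $A\le_dB$ if $\delta(Y/A)\ge1$ for every such $Y$. To treat both cases at once, let
\[(M,\K,\st,\eps)\quad\text{be}\quad(M_0,\CC_0,\le,0)\quad\text{or}\quad(M_f,\CC_f,\le_d,1).\]
Thus $\st$ is defined by the inequality $\delta(Y/A)\ge\eps$. We call $A$ \emph{strong} if $A\st M$. The following facts are standard; see \cite{Hr}, \cite{W0} and \cite[Section 6.2.1]{W}.

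\begin{itemize}
\item The relations $\le$ and $\le_d$ are transitive. If $A\le B$ and $C\subseteq B$, then $A\cap C\le C$, and likewise for $\le_d$. If $X\st A,B\in\K$, then the free amalgam of $A$ and $B$ over $X$ (their disjoint union over $X$, with no further edges) is in $\K$.
\item The generic structure $M$ is countable. Its finite subsets are in $\K$, and each lies in a finite strong set. If $D$ is strong and $D\st E\in\K$, then $E$ embeds in $M$ over $D$ with strong image. Isomorphisms between finite strong sets extend to automorphisms.
\item The dimension $d(X)$ of a finite set is the least value of $\delta$ on its finite supersets. It can be computed in any $W\le M$ containing $X$. It is monotone and submodular, and gives the closure $\cl(X)=\{a:d(Xa)=d(X)\}$. Each $B\in\X$ satisfies $B\le_dM$. In $M_f$, the members of $\X$ are the finite strong sets.
\item For small $A$, let $d(A)$ be the largest dimension of a finite subset. Then $d(A/B)=d(AB)-d(B)$ does not increase as $B$ grows. If $A\le M$ is small and $Y$ is finite, then $d(Y/A)$ is the minimum of $\delta(Z/A)$ over finite $Z\supseteq Y$, and $AZ\le M$ for any $Z$ attaining it.
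\end{itemize}

Let $X\subseteq D$ be strong sets, with $X$ finite. A finite $Y\subseteq M\setminus D$ is \emph{free from $D$ over $X$} if $DY$ is strong and every edge of $DY$ which meets $Y$ lies in $XY$. In this case $d(Y/D)=\delta(Y/X)$. We record three properties.

\begin{itemize}
\item[(F1)] Freeness persists if $D$ is replaced by a strong $D_0$ with $X\subseteq D_0\subseteq D$, or $Y$ by a subset $Y_0$ with $XY_0\st XY$. This is immediate from the definition.
\item[(F2)] If $D$ is finite and $X\st XY\in\K$, then some copy of $Y$ over $X$ is free from $D$ over $X$. To find it, embed the free amalgam over $D$.
\item[(F3)] In $M_0$, suppose that $d(X)=d(D)$, that $XY$ is strong, and that $Y\cap D=\emptyset$. Then $Y$ is free from $D$ over $X$, because equality must hold throughout
\[\delta(Y/D)\le\delta(Y/X)=d(Y/X)=d(Y/D)\le\delta(Y/D).\]
\end{itemize}
Also, if $D$ and $DY$ are small strong sets and $Y$ is finite and disjoint from $D$, then only finitely many edges of $DY$ meet $Y$. So $Y$ is free from $D$ over every sufficiently large finite strong $X\subseteq D$.

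An extension $X\st XY$, with $Y$ finite, non-empty and disjoint from $X$, is \emph{minimal} if no $\emptyset\ne Z\subsetneq Y$ satisfies $XZ\st XY$. It then has two further properties.

\begin{itemize}
\item[(M1)] If $XY\subseteq M$ and $U\supseteq X$ is strong, then $U$ contains $Y$ or is disjoint from $Y$, since $U\cap XY\st XY$.
\item[(M2)] If $\emptyset\ne Z\subsetneq Y$, then $\delta(Z/X)\ge\delta(Y/X)+1-\eps$. Indeed, $Z$ can be properly enlarged within $Y$ so as to lower $\delta(Z/X)$ by at least $1-\eps$, and we can repeat this until we reach $Y$. In particular, $\delta(Y/X)\le n$.
\end{itemize}

\subsection{Homogeneity and stationarity}
The results of this subsection correspond to \cite[Section 4.2 and Lemma 5.7]{EGT}. Our proof of the first avoids counting multiplicities.

\begin{lemma}\label{extend}
Let $p:U\to U'$ be an isomorphism between strong sets. Suppose that $A,C\subseteq U$, that $U\setminus AC$ is finite, and that $A,C,pA,pC\in\X$. Then $p$ extends to an automorphism of $M$.
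\end{lemma}

\begin{proof}
In $M_f$ the sets are finite, so let $M=M_0$. Every point can be reached from $U$ by finitely many minimal extensions, each strong in $M$. By back-and-forth, it therefore suffices to extend $p$ to one such extension $UY$, keeping the image strong.

Choose a finite strong $X\subseteq U$, containing $U\setminus AC$ and with $d(X)=d(U)$, over which $Y$ is free from $U$. Then $X\le XY$ is minimal and $d(pX)=d(U')$. By (F2) there are infinitely many disjoint sets $Y'$ such that $(pX)Y'$ is strong and $p|X$ extends to an isomorphism $XY\to(pX)Y'$. By (F3), it is enough to find one which is disjoint from $U'$. By symmetry between $A$ and $C$, we need only show that just finitely many meet $pA$.

Take a strong $A^+\subseteq U'$ which contains $p(AX)$ and has $A^+\setminus pA$ finite. Suppose that $Y'$ meets $pA$. By (M1), $Y'\subseteq A^+\subseteq U'$, so $\delta(Y/X)=d(Y'/pX)=0$. But $\delta(Y/A)\ge1$, so some edge of $XY$ meets both $Y$ and $X\setminus A$. The corresponding edge of $(pX)Y'$ lies in $A^+$ and not in $pA$. Different $Y'$ give different edges, and there are only finitely many such edges because $pA\le A^+$.
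\end{proof}

\begin{corollary}\label{base}
Let $B\in\X$, and let $Y\subseteq M\setminus B$ be finite with $BY$ strong. There is a finite strong $X$ with $\cl(X)=B$ such that $Y$ is free from $B$ over $X$, and every copy $Y'$ of $Y$ over $X$ with $XY'$ strong is the image of $Y$ under an element of $G_B$.
\end{corollary}

\begin{proof}
In $M_f$ take $X=B$. In $M_0$ take any sufficiently large finite strong $X\subseteq B$. As $B\le_dM$, we have $X\le_dXY$, and hence $X\le_dXY'$. The set $B\cap XY'$ is strong and has the same dimension as $X$, so it equals $X$. By (F3), $Y'$ is free from $B$ over $X$. Now apply Lemma \ref{extend} to the isomorphism $BY\to BY'$, with $A=C=B$.
\end{proof}

\begin{definition}
For small sets, write $A\perp^d_BC$ if $d(A/BC)=d(A/B)$. Write $A\perp_BC$ if, in addition, $\cl(AB)\cup\cl(BC)$ is strong.
\end{definition}

\begin{lemma}\label{amalg}
Let $A,B,C\in\X$ with $B\subseteq A\cap C$ and $A\perp^d_BC$. Then $AC\le M$, and $AC$ is the free amalgam of $A$ and $C$ over $B$. In particular, $\perp$ and $\perp^d$ coincide in $M_0$.
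\end{lemma}

\begin{proof}
Take finite strong sets $A_0,C_0$ with $\cl(A_0)=A$, $\cl(C_0)=C$ and $B\subseteq\cl(A_0\cap C_0)$. Then
\begin{align*}
d(AC)\le\delta(A_0C_0)&\le\delta(A_0)+\delta(C_0)-\delta(A_0\cap C_0)\\
&\le d(A)+d(C)-d(B)=d(AC).
\end{align*}
So $A_0C_0\le M$, each edge of $A_0C_0$ lies in $A_0$ or in $C_0$, and $A_0\cap C_0\subseteq B$. Let $A_0$ and $C_0$ exhaust $A$ and $C$.
\end{proof}

\begin{proposition}\label{stat}
The relation $\perp$ is a stationary independence relation on $M$.
\end{proposition}

\begin{proof}
Invariance and symmetry are clear. In $M_0$, Monotonicity and Transitivity follow from $d(A/BCD)\le d(A/BC)\le d(A/B)$. In $M_f$, Lemma \ref{amalg} shows that $A\perp_BC$ holds exactly when $\cl(AB)\setminus\cl(B)$ is free from $\cl(BC)$ over $\cl(B)$. Monotonicity then follows from (F1), and Transitivity from the definition of freeness.

For the other axioms we may assume that $A,B,C\in\X$ and $B\subseteq A\cap C$. For Existence, write $A=\cl(BY)$ with $Y$ and $X$ as in Corollary \ref{base}. Take a finite strong $D\supseteq X$ with $C\subseteq\cl(D)$. By (F2) and the corollary, there is $h\in G_B$ with $hY$ free from $D$ over $X$, and then $hA\perp_BC$. For Stationarity, Lemma \ref{amalg} shows that $t|A$ and the identity on $C$ together form an isomorphism between strong sets. This extends to an automorphism by Lemma \ref{extend}.
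\end{proof}

\subsection{Non-identity automorphisms}
To \emph{attach an edge} at a vertex $v$ is to add $r-1$ new vertices and one edge, consisting of these and $v$. As $(r-1)n>m$, we have
\begin{equation}\label{pendant}
A\le_dA'\ \text{ whenever $A'$ is obtained from $A$ by attaching edges.}
\end{equation}
If $A\in\K$, then also $A'\in\K$. For $\CC_0$ this follows from $\emptyset\le A\le A'$. For $\CC_f$ it follows by free amalgamation over single vertices, which are $\le_d$-subsets because $f(2)>n$.

Fix $1\ne g\in\Aut(M)$. Call $x$ \emph{generic over} $D$ if $\{x\}$ is free from $D$ over $\emptyset$. We shall prove the following statement by induction on $\mu\le n$.

\begin{itemize}
\item[$P(\mu)$:] Over every finite strong set $D$ there is a generic point $x$ with $gx\ne x$ and $d(gx/Dx)\ge\mu$.
\end{itemize}

\begin{lemma}\label{walk}
$P(0)$ holds.
\end{lemma}

\begin{proof}
By (F1) we may enlarge $D$, so assume that $D_0=D$ contains a point $v_0$ moved by $g$. Given a finite strong $D_i$ and a moved point $v_i\in D_i$, attach an edge $\rho_{i+1}$ at $v_i$. Place its new vertices so that they are free over $D_i$ from a finite strong set containing $D_i$ and $gv_i$. Then $D_{i+1}=D_i\rho_{i+1}$ is strong. Some new vertex $v_{i+1}$ is moved by $g$, as otherwise the new vertices would also form an edge with $gv_i$.

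We claim that $x=v_{n+1}$ is generic over $D$. No edge of $Dx$ contains $x$, so it suffices to show that $\delta(S/D)>n$ whenever $Dx\subsetneq S\subseteq D_{n+1}$. If $S=D_{n+1}$, this holds because each of the $n+1$ attachments increases $\delta$. Otherwise some $\rho_i$ is not contained in $S$. After deleting that edge, but not its vertices, $D_{n+1}$ can be built from $Dx$ by attaching edges and adding isolated vertices. So $\delta(S)>\delta(Dx)$ by \eqref{pendant}.
\end{proof}

The next lemma takes the place of the Beatty sequence construction in \cite[Lemmas 4.9 and 4.10]{EGT}. It only attaches edges, so it is available in $\CC_f$ without any estimate on $f$.

\begin{lemma}\label{tree}
Let $X\st XY\in\K$ be minimal, with $e=\delta(Y/X)\ge1$. By attaching edges to $XY$ one can obtain a hypergraph partitioned into sets $X$, $C\ne\emptyset$ and $T\supseteq Y$ such that:
\begin{enumerate}
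\item no edge of $XC$ meets $C$, and each point of $C$ lies in an edge which meets $T$;
\item $XC\st XCT$ is minimal and $\delta(T/XC)=\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_j\in\{\eps,\dots,\eps+m-1\}$ be congruent to $e+jn$ modulo $m$. As $m,n$ are coprime, there is a least $q\ge\eps$ with $s_q=\eps$. Note that $s_j\ge1$ for $0\le j<q$. Since $e\ge\eps$ and $n\ge m$, the numbers
\[k_0=\frac{e-s_0}{m},\qquad k_j=\frac{s_{j-1}+n-m-s_j}{m}\quad(1\le j\le q)\]
are non-negative integers.

Choose $y_0\in Y$. For $j=1,\dots,q$, attach an edge at $y_{j-1}$ and call one of its new vertices $y_j$. Then attach $k_j$ further edges at $y_j$, for $0\le j\le q$. Let $T=Y\cup\{y_1,\dots,y_q\}$ and let $C$ consist of the other new vertices. Clearly (1) holds.

For $S\subseteq T$, put $Z=S\cap Y$. The number $\delta(S/XC)$ is the sum of the following contributions.
\begin{itemize}
\item Each maximal run $y_{i+1},\dots,y_j$ in $S$ with $y_i\notin S$ contributes $s_j-s_i+m\ge1$.
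\item If $y_0\notin Z\ne\emptyset$, then $Z$ contributes $\delta(Z/X)\ge e\ge1$, by (M2).
\item If $y_0,\dots,y_j$ is a maximal run in $S$, then this run and $Z$ together contribute $\delta(Z/X)-e+s_j$. This equals $\eps$ if $Z=Y$ and $j=q$. Otherwise it is at least $1$, by (M2) and the choice of $q$.
\end{itemize}
Thus $\delta(T/XC)=\eps$, and $\delta(S/XC)\ge1$ for $\emptyset\ne S\subsetneq T$. For such $S$ we get $\delta(T/XCS)<\eps$, which proves (2).

Finally, if $C$ were empty, then $\delta(T/X)=\eps\le e$, and \eqref{pendant} would force $q=0$ and $e=\eps$. This is impossible, as $q\ge\eps$ and $e\ge1$.
\end{proof}

We come to the main step. Step 2 of its proof uses the reasoning of \cite[Lemma 2]{Hr} on distinct simply algebraic extensions.

\begin{lemma}\label{key}
Assume $P(\mu)$. Let $X,D$ be finite strong sets with $X\cup gX\subseteq D$, and let $X\st XY\in\K$ be minimal, with $e=\delta(Y/X)\ge1$. Then $Y$ can be placed in $M$, free from $D$ over $X$, so that $Y\cap gY=\emptyset$ and
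\[d(gY/DY)\ge\min(e,\mu+1).\]
\end{lemma}

\begin{proof}
Take $XCT$ from Lemma \ref{tree}, and a finite strong $D_0\supseteq D\cup g^{-1}D$.

\smallskip
\emph{Step 1: placing $C$.} Use $P(\mu)$ to choose the points $c_1,c_2,\dots$ of $C$ in turn, taking $c_i$ over a finite strong set which contains $D_0$ and all $c_j,gc_j$ with $j<i$. Then $C$ is free from $D_0$ over $\emptyset$, so $XC$ is strong and has the required edges. By construction $gc_1\notin XC$. Moreover,
\begin{equation}\label{leaves}
d(gc/DC)\ge\mu\quad\text{for all }c\in C.
\end{equation}
Indeed, $d(gc_i/Dc_1\dots c_i)\ge\mu$, and each later $c_j$ adds $n$ to the dimension whether or not $gc_i$ is present.

\smallskip
\emph{Step 2: placing $T$.} Let $E\supseteq D_0\cup C\cup gC$ be finite and strong. By (F2), place $T$ so that it is free over $XC$ from a finite strong set containing $E\cup g^{-1}E$. Then $T$ is free from $E$ over $XC$, and $gT\cap E=\emptyset$. Also $CT$ is free from $D_0$ over $X$. By \eqref{pendant} and (F1), $Y$ is therefore free over $X$ from both $D$ and $g^{-1}D$, so
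\begin{equation}\label{each}
d(Y/D)=d(gY/D)=e.
\end{equation}

Some edge of $g(XCT)$ contains $gc_1$ and meets $gT$. If $gT=T$, this would be an edge of $ET$ which meets $T$ and does not lie in $XCT$, contrary to freeness. So $gT\not\subseteq ET$. By (M1), $gT$ is disjoint from the strong set $ET$; in particular $Y\cap gY=\emptyset$. Hence
\[\eps\le\delta(gT/ET)\le\delta(gT/g(XC))=\eps.\]
Put $W=E\cup T\cup gT$. Equality on the left gives $W\le M$, since $ET$ is strong. Equality on the right shows that every edge of $W$ lies in $E$, in $XCT$ or in $g(XCT)$.

\smallskip
\emph{Step 3: counting.} Choose $S$ with $D\cup Y\cup gY\subseteq S\subseteq W$ and $\delta(S)=d(D\cup Y\cup gY)$. By Step 2, $\delta(S/D)=\alpha+\beta+\gamma$, where
\begin{gather*}
\alpha=\delta(S\cap E\,/\,D),\qquad\beta=\delta(S\cap T\,/\,S\cap XC),\\
\gamma=\delta(S\cap gT\,/\,S\cap g(XC)).
\end{gather*}
If $S$ misses $C$, then $\beta\ge e$ by \eqref{pendant}, while $\alpha+\gamma=\delta(S\setminus T\,/\,D)\ge e$ by \eqref{each}. So $\delta(S/D)\ge2e$. The same holds if $S$ misses $gC$, on interchanging $T$ and $gT$.

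Otherwise $C_0=S\cap C$ is non-empty, and $gc\in S$ for some $c\in C$. By \eqref{leaves}, \eqref{pendant} and Lemma \ref{tree}(2) respectively,
\[\alpha\ge n|C_0|+\mu,\qquad\beta+n|C_0|=\delta(S\cap CT\,/\,X)\ge e+1,\qquad\gamma\ge0.\]
So $\delta(S/D)\ge e+\mu+1$. In every case, subtracting $d(Y/D)=e$ gives the result.
\end{proof}

For $M_0$, versions of the next statement appear in \cite[Proposition 3.8 and Theorem 4.14]{EGT} and \cite[Proposition 9.25]{GN}.

\begin{proposition}\label{moves}
Every $1\ne g\in\Aut(M)$ moves almost maximally for $\perp^d$.
\end{proposition}

\begin{proof}
Lemma \ref{key}, with $X=\emptyset$ and $Y$ a single point, shows that $P(\mu)$ implies $P(\mu+1)$ for $\mu<n$. So $P(n)$ holds, by Lemma \ref{walk}. As $e\le n$ by (M2), the bound in Lemma \ref{key} becomes $d(gY/DY)\ge e$.

Let $A,B,C\in\X$ with $B\subseteq A\cap C$. We show by induction on $d(A/B)$ that, after moving $A$ by an element of $G_B$, we have
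\[A\perp^d_BC\cup gA.\]
This is trivial if $A=B$. Otherwise take a minimal extension $B\st BY\st A$, and take $X$ from Corollary \ref{base}. Then $X\st XY$ is minimal and $e=\delta(Y/X)=\delta(Y/B)\ge1$. Let $D\supseteq X\cup gX$ be finite and strong with $C\subseteq\cl(D)$. By Lemma \ref{key} and Corollary \ref{base}, we can move $A$, and $Y$ with it, by an element of $G_B$ so that $d(Y\cup gY/D)\ge2e$. As $d(gY/D)\le e$, we get $d(Y/D\cup gY)\ge e$. So $B_1=\cl(XY)$ satisfies
\[d(B_1/C\cup gB_1)=e=d(B_1/B).\]

By induction, move $A$ by an element of $G_{B_1}$ so that
\[A\perp^d_{B_1}C\cup g^{-1}(CB_1)\cup gA.\]
Applying $g$ gives $gA\perp^d_{gB_1}CB_1$, so $d(B_1/C\cup gA)=d(B_1/C\cup gB_1)=e$. Therefore
\[d(A/C\cup gA)=d(A/B_1\cup C\cup gA)+e=d(A/B_1)+e=d(A/B).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In $M_0$ the relations $\perp$ and $\perp^d$ coincide. So Propositions \ref{stat} and \ref{moves} give the hypotheses of Theorem \ref{eight}.
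\end{proof}

\section{The $\aleph_0$-categorical structures}\label{cat}

Now let $M=M_f$, so that $\cl(\emptyset)=\emptyset$ and $G=\Aut(M_f)$. Here $\perp$ may be stronger than $\perp^d$, and one extra conjugate of $g$ bridges the gap. The idea, which is to intersect a free amalgam with a smaller closed set, comes from \cite[Proposition 5.9]{EGT}.

\begin{lemma}\label{mixed}
Let $U,A_0,A_1,A_2\in\X$ with $U\subseteq A_i$ for each $i$. If $A_0\perp^d_UA_1$, $A_2\perp^d_UA_1$ and $A_0\perp_{A_1}A_2$, then $A_0\perp_UA_2$.
\end{lemma}

\begin{proof}
Let $S=\cl(A_0A_2)$. By the hypotheses,
\[d(S/A_1)=d(A_0/U)+d(A_2/U)\ge d(S/U)\ge d(S/A_1).\]
So $A_0\perp^d_UA_2$ and $S\perp^d_UA_1$; in particular $S\cap A_1=U$. The set $\cl(A_0A_1)\cup\cl(A_1A_2)$ is closed, so it contains $S$, and it is a free amalgam over $A_1$. Thus $S$ is the free amalgam over $U$ of the sets $S_i=S\cap\cl(A_iA_1)$, for $i=0,2$. Hence
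\[\delta(S_0/U)+\delta(S_2/U)=d(S/U)=\delta(A_0/U)+\delta(A_2/U).\]
As $A_i\le_dS_i$, it follows that $S_i=A_i$. So $A_0A_2=S$ is strong.
\end{proof}

\begin{proposition}\label{two}
If $1\ne g\in G$, then there is $h\in G$ such that $g^hg$ moves almost maximally for $\perp$.
\end{proposition}

\begin{proof}
We obtain $h$ as a limit, as in Remark \ref{limit}, dealing in turn with the countably many pairs of finite sets $A,B$. At each stage we have an approximation $h\in G$ and a set $U\in\X$ on which it may no longer be changed. Enlarge $U$ so that it contains $B$, and also $a$ and $h^{-1}a$ for the next point $a$ in an enumeration of $M$.

By Existence, move $A$ by an element of $G_B$ so that $A\perp_BU$. By Proposition \ref{moves}, move it by an element of $G_U$ so that $A_0=\cl(UA)$ and $A_1=\cl(U\cup gA)$ satisfy $A_0\perp^d_UA_1$. By the same proposition for $g^h$, multiply $h$ on the right by an element of $G_U$ so that $A_2=\cl(U\cup g^hA_1)$ satisfies $A_2\perp^d_UA_1$. Multiplying $h$ on the right by $t\in G_{A_1}$ replaces $A_2$ by $t^{-1}A_2$, so by Existence we can also arrange that $A_0\perp_{A_1}A_2$.

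Lemma \ref{mixed} gives $A_0\perp_UA_2$. By Transitivity $A\perp_BA_2$, and so $A\perp_Bg^hgA$. Replacing $U$ by $\cl(A_1A_2)$ ensures that this remains true in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{stat} and \ref{two} and Theorem \ref{eight}, each element of $G$ is a product of $8$ conjugates of $(g^hg)^{\pm1}$, and hence of $16$ conjugates of $g^{\pm1}$.
\end{proof}

\subsection*{Concluding remarks}
The proof bypasses the conjecture in \cite{EGT} that $M_f$ is always monodimensional; we do not claim to settle it. We have not considered the further applications in \cite{EGT} to differential fields and generalized polygons, and we do not know the least numbers of conjugates for which Theorems \ref{A} and \ref{B} hold.

\begin{thebibliography}{99}

\bibitem{BSWY} T. Bernert, R. Sullivan, J. Winkel and S. Yang, Determining the normal subgroups of the automorphism groups of ultrahomogeneous structures via stabilisers, arXiv:2603.27890.

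\bibitem{BCHM} T. Blossier, Z. Chatzidakis, C. Hardouin and A. Martin-Pizarro, Simplicity of the automorphism group of fields with operators, arXiv:2209.10891.

\bibitem{EGT} D. M. Evans, Z. Ghadernezhad and K. Tent, Simplicity of the automorphism groups of some Hrushovski constructions, \emph{Ann. Pure Appl. Logic} 167 (2016), 22--48; arXiv:1312.3430.

\bibitem{GN} Z. Ghadernezhad and J. de la Nuez Gonz\'alez, Group topologies on automorphism groups of homogeneous structures, arXiv:1909.03136.

\bibitem{Hrpp} E. Hrushovski, A stable $\aleph_0$-categorical pseudoplane, unpublished notes, 1988.

\bibitem{Hr} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.

\bibitem{L92} D. Lascar, Les automorphismes d'un ensemble fortement minimal, \emph{J. Symbolic Logic} 57 (1992), 238--251.

\bibitem{L97} D. Lascar, The group of automorphisms of the field of complex numbers leaving fixed the algebraic numbers is simple, in \emph{Model Theory of Groups and Automorphism Groups}, London Math. Soc. Lecture Note Ser. 244, Cambridge University Press, 1997, 110--114.

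\bibitem{Li} Y. Li, Automorphism groups of homogeneous structures with stationary weak independence relations, arXiv:1911.08540.

\bibitem{MT} D. Macpherson and K. Tent, Simplicity of some automorphism groups, \emph{J. Algebra} 342 (2011), 40--52.

\bibitem{TZ} K. Tent and M. Ziegler, On the isometry group of the Urysohn space, \emph{J. London Math. Soc.} (2) 87 (2013), 289--303.

\bibitem{W0} F. O. Wagner, Relational structures and dimensions, in \emph{Automorphisms of First-Order Structures}, Oxford University Press, 1994, 153--180.

\bibitem{W} F. O. Wagner, \emph{Simple Theories}, Kluwer, Dordrecht, 2000.

\end{thebibliography}

\end{document}
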